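\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PSPACE}{\textup{\textsc{PSpace}}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\title{Untwisting two-way transducers in polynomial space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-way transducer is one-way definable if some one-way transducer realizes the same transduction. For functional transducers, this property was known to be \PSPACE-hard and decidable in exponential space. We show that it is \PSPACE-complete, even for finite-valued transducers. We also show that the worst-case size of a one-way transducer equivalent to a two-way transducer $T$ is $2^{2^{\Theta(|T|)}}$. The same technique proves that definability of a functional two-way transducer by a sweeping one is \PSPACE-complete, whether the number of passes is unrestricted or given in binary.
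\end{abstract}

\section{Introduction}

Finite-state transducers are the simplest machines that transform words into words, and they are almost as old as finite automata. Several familiar facts about automata fail for them. A head that moves in both directions does not help an automaton to recognize new languages \cite{RS59,She59}, but it lets a transducer reverse or duplicate its input, which no one-way transducer can do.

The functions computed by two-way transducers are called regular. They are also the functions defined by MSO transductions \cite{EH01} and by streaming string transducers \cite{AC10}. A two-way head requires the input to be stored, so one would like to know when it can be avoided. This is the \emph{one-way definability} problem: is a given two-way transducer equivalent to some, possibly non-deterministic, one-way transducer?

Filiot, Gauwin, Reynier and Servais \cite{FGRS13} proved the problem decidable for functional transducers, with non-elementary complexity. Baschenis, Gauwin, Muscholl and Puppis \cite{BGMP17,BGMP18} gave a decision procedure in double exponential space, and a construction of triple exponential size. A Ramsey theorem of Jecker \cite{Jec21} removes one exponential from both bounds, as reported by Muscholl and Puppis \cite{MP19}. To our knowledge, the best upper bounds so far are therefore exponential space and size $2^{2^{|T|^{O(1)}}}$. The lower bounds recorded in \cite{BGMP18} are \PSPACE-hardness and size $2^{2^{\Omega(\sqrt{|T|})}}$.

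We close both gaps: the problem is \PSPACE-complete, and the optimal size is $2^{2^{\Theta(|T|)}}$. We also weaken functionality to finite-valuedness. Some such hypothesis is needed, since the problem is undecidable for arbitrary transducers \cite{BGMP18}. Finally, we show that sweeping definability and $k$-pass sweeping definability of functional transducers, placed in double exponential space in \cite{BGMP17}, are \PSPACE-complete.

As in \cite{BGMP17}, the obstacle to one-way definability is an output that is produced against the direction of the input and is not periodic. The algorithm given there refutes every candidate period separately, and this is what consumes space. We show that one pair of output positions and two cycles suffice as a witness. The size bound needs a second idea: a rank argument lets us pump runs while ignoring the order inside crossing sequences.

\emph{Related work.} The notions of inversion and trace, and their use for counting passes, come from \cite{BGMP15,BGMP16,BGMP17}. We use variants of them and prove what we need directly. Comparing output positions by means of counters goes back to Gurari \cite{Gur82}. That an exact comparison is only needed outside periodic factors is the principle behind the notion of delay of Filiot, Jecker, L\"oding and Winter \cite{FJLW23}. The low rank of the matrix that tells whether two matchings form a single cycle was found by Raz and Spieker \cite{RS95}, and we use the parity argument known from connectivity problems on graphs of bounded treewidth \cite{CNP11,BCKN15}. Finite-valuedness of two-way transducers is itself decidable in polynomial space; see \cite{FJLMPW25}.

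\emph{Overview.} Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the main result. Section~\ref{sec:pump} contains three pumping lemmas, which Section~\ref{sec:inv} applies to inversions. Section~\ref{sec:oneway} completes the proof of the main result, and Section~\ref{sec:sweep} treats sweeping transducers.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Two-way transducers.}
An input is a word $a_1\cdots a_\omega$, where $a_1={\vdash}$ and $a_\omega={\dashv}$ are endmarkers that occur nowhere else. We call $1,\dots,\omega$ its \emph{cells}. A \emph{two-way transducer} $T$ has a finite set of states, an initial state, final states, and finitely many transitions $(q,a,v,q',d)$. Such a transition can be taken in state $q$ at a cell holding $a$. It emits the word $v$, enters $q'$, and moves in direction $d\in\{\mathsf{left},\mathsf{right}\}$. A \emph{successful run} starts at cell $1$ in the initial state, never moves left from cell $1$, and ends by moving right from cell $\omega$ into a final state. Its \emph{output} $w$ is the concatenation of the emitted words. The \emph{origin} of a position of $w$ is the cell at which its letter is emitted.

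The transducer realizes the relation consisting of the input--output pairs of its successful runs. We write $T'\subseteq T$ for inclusion of these relations. We call $T$ \emph{functional} if every input has at most one output, \emph{finite-valued} if the number of outputs per input is bounded, and \emph{one-way} if it never moves left. The size $|T|$ counts states, transitions, and the letters emitted by the transitions. Throughout, $n$ is the number of states of $T$, $c\ge1$ bounds the length of the word emitted by a transition, and $C=nc$.

\paragraph{Normalization.}
If a successful run of a finite-valued transducer visits a cell twice in the same state, then it emits nothing in between, since that part could be repeated at will. So the part can be removed. From now on, a \emph{run of $T$} is a successful run that never visits a cell twice in the same state.

\paragraph{Crossing sequences.}
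The \emph{cut} $x$ separates the cells $1,\dots,x$, which are \emph{left of} $x$, from the other cells, which are \emph{right of} $x$. For $0<x<\omega$, the \emph{crossing sequence} at $x$ lists the states reached by the transitions that cross $x$, in the order of the run. The crossings alternate in direction, the first and the last are rightward, and crossings in the same direction reach different states. They divide the run into at most $n$ \emph{left excursions} and at most $n$ \emph{right excursions}, each staying on one side of $x$.

The \emph{slice} at a cell is the list of transitions taken at that cell. It has at most $n$ elements, emits at most $C$ letters, and determines the two adjacent crossing sequences. Let $G_0$ be the graph whose edges are the possible slices, and whose vertices are the possible crossing sequences together with a source and a sink standing for the cuts $0$ and $\omega$. By the classical crossing sequence construction \cite{RS59,HU79}, the runs of $T$ correspond exactly to the paths from source to sink.

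\paragraph{Marks and colours.}
A \emph{$d$-marked run} is a run with $d$ distinguished output positions, its \emph{marks}. The \emph{colour} of a crossing, or of an unmarked output letter, is the number of marks emitted before it. The letters of colour $i$ form a factor of the output, called \emph{zone} $i$.

The $d$-marked runs are the source-to-sink paths of a graph $G_d$ defined like $G_0$. Its vertices carry a colour on each crossing. In its edges some emitted letters are marked, and during each transition the colour grows by the number of marks emitted. The colour is $0$ at the source and $d$ at the sink. The graph $G_d$ has at most
\[
N_d=\big(n(d+1)+1\big)^{2n}
\]
vertices. Its vertices and edges can be written down, and recognized, in space polynomial in $|T|+\log(d+1)$.

\paragraph{Periods.}
A word $z$ has \emph{period} $p\ge1$ if $z[i]=z[i+p]$ whenever both letters exist. In the next lemma, (a) is immediate, (b) follows from the theorem of Fine and Wilf \cite{FW65}, and (c) follows from (a) and (b).

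\begin{lemma}\label{lem:fw}
Let $z$ be a word with period $p$.
\begin{enumerate}
\item[(a)] If a factor of $z$ of length at least $p$ has a period $q$ dividing $p$, then $z$ has period $q$.
\item[(b)] If $z$ also has period $q$ and $|z|\ge p+q$, then $z$ has period $\gcd(p,q)$.
\item[(c)] If $p$ is the least period of $z$, and a factor of length at least $p+q$ has period $q$, then $p$ divides $q$.
\end{enumerate}
\end{lemma}

\section{Two-way transducers vs one-way transducers}\label{sec:main}

A transducer is \emph{one-way definable} if it realizes the same relation as some one-way transducer. We write $\tilde v$ for the mirror image of a word $v$.

\begin{example}
Consider the function $v\mapsto\tilde v$ restricted to a regular language $R$. For $R=(\la\lb)^*$ it is one-way definable: the output is periodic, so the order in which it is produced does not matter. For $R=\la^*\lb\la^*$ it is not, although a single letter breaks the period. For finite $R$ it is always one-way definable, but the one-way transducer may have to be very large.
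\end{example}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item One-way definability of finite-valued two-way transducers is \PSPACE-complete. In particular, so is one-way definability of functional two-way transducers.
\item From a finite-valued two-way transducer $T$ with $n$ states, one can construct in time $2^{2^{O(n)}\cdot|T|^{O(1)}}$ a one-way transducer $T'\subseteq T$ that is equivalent to $T$ if and only if $T$ is one-way definable.
\item For every $m\ge1$ there is a one-way definable deterministic two-way transducer of size $O(m)$, over fixed alphabets, such that every equivalent one-way transducer has at least $2^{2^{m-1}}$ states.
\end{enumerate}
\end{theorem}

The proof occupies the next three sections, in which $T$ is a fixed finite-valued two-way transducer.

\section{Pumping runs of two-way transducers}\label{sec:pump}

\paragraph{Cycles and traces.}
A \emph{cycle} is a non-empty closed path of $G_d$. It is \emph{short} if it has at most $N_d$ edges. It is \emph{attached} to a marked run at the cut $x$ if it starts at the vertex that the run has at $x$; it need not occur in the run. Inserting an attached cycle gives another $d$-marked run. Hence the cycle emits no mark, and the marked letters stay the same. The length of each zone grows by the number of letters of that colour emitted by the cycle. The letters inside a zone may get rearranged.

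\begin{lemma}\label{lem:short}
Let $I$ be an interval of cells of a $d$-marked run, more than $N_d$ of which emit a letter of colour $i$. Then some short cycle emits a letter of colour $i$, is attached immediately to the left of a cell of $I$, and uses only edges that the run uses in $I$.
\end{lemma}

\begin{proof}
Two of these cells have the same vertex on their left. The path between these two occurrences of the vertex is a cycle whose first edge emits a letter of colour $i$. Keep that edge, and erase cycles from the rest until it is a simple path.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\gamma$ be a cycle, attached to a marked run, that emits $b>0$ letters of colour $i$. There are non-empty words $z_1,\dots,z_h$ of total length $b$ with the following property. In every marked run containing $m$ consecutive copies of $\gamma$, and for every $j$, zone $i$ contains an occurrence of $z_j^{\lfloor m/4n\rfloor}$ that is emitted inside these copies.
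\end{lemma}

\begin{proof}
All boundaries of the copies carry the same coloured crossing sequence. Call its indices \emph{levels}; there are fewer than $2n$. After crossing an inner boundary at level $\ell$, the run stays for a while inside one copy and emits a word $v_\ell$. It then crosses the same or an adjacent boundary, at a level $\sigma(\ell)$. Both $v_\ell$ and $\sigma(\ell)$ depend only on $\ell$.

Each level serves exactly once as an entry into a given copy, and exactly once as an exit. So $\sigma$ is a permutation, and each letter emitted by $\gamma$ belongs to exactly one $v_\ell$. Since $\gamma$ emits no mark, $\sigma$ preserves colours. For each orbit of $\sigma$ of colour $i$, concatenate the words $v_\ell$ along the orbit, and let $z_1,\dots,z_h$ be the non-empty results. Their total length is $b$. From any level of the middle boundary, the run follows $\sigma$ for at least $\lfloor m/2\rfloor$ steps, so it goes around the orbit at least $\lfloor m/4n\rfloor$ times.
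\end{proof}

\paragraph{A rank argument.}
The bound $N_d$ is of order $2^{n\log n}$ because crossing sequences are ordered. The next lemma repeats a factor of the input once, using only $2^{O(n)}$ cuts. Put
\[
D=144^n,\qquad K=CD.
\]

\begin{lemma}\label{lem:double}
Let $\rho$ be a $d$-marked run on $a_1\cdots a_\omega$ with $d\le4$, and let $0<x_0<\dots<x_D<\omega$ be cuts. There are $i<j$ and a $d$-marked run $\rho'$ on $a_1\cdots a_{x_j}\,a_{x_i+1}\cdots a_\omega$ such that:
\begin{enumerate}
\item The marked letters of $\rho'$ are those of $\rho$, in the same order.
\item Each zone of $\rho'$ consists, in some order, of the letters of the same zone of $\rho$, each emitted once at every copy of its original cell.
\item If $\rho$ visits no cell of $(x_i,x_j]$ between two consecutive marks, then $\rho'$ contains this part of $\rho$ unchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{signature} of a cut is the set of triples (direction, state, colour) of its crossings. Each pair (direction, state) occurs at most once, so there are at most $(d+2)^{2n}\le36^n$ signatures. Hence more than $4^n$ of our cuts share a signature, and we keep only these. Let $Y$ be the set of rightward triples of this signature, and let $X$ consist of its leftward triples and an extra element $*$. Then $|X|=|Y|\le n$.

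The left excursions at $x_j$ define a bijection $f_j:X\to Y$. It maps the crossing that starts an excursion to the crossing that ends it, with $*$ standing for the start of the run. The right excursions at $x_i$ similarly define a bijection $g_i:Y\to X$, with $*$ standing for the end of the run. Let $H_{ij}=1$ if the permutation $g_i\circ f_j$ has a single orbit, and $H_{ij}=0$ otherwise. Since $\rho$ is a run, $H_{ii}=1$.

A permutation of $X$ with $h$ orbits has $2^{h-1}$ invariant subsets containing $*$. Therefore
\[
H_{ij}\equiv\sum_{*\in X'\subseteq X}\ \sum_{Y'\subseteq Y}\,[\,g_i(Y')=X'\,]\cdot[\,f_j(X')=Y'\,]\pmod 2 .
\]
So $H$ has rank at most $4^n$ over the two-element field, which is less than its dimension. A triangular matrix with unit diagonal has full rank, so $H_{ij}=1$ for some $i<j$.

Thus the left excursions at $x_j$ and the right excursions at $x_i$ fit together into a successful run $\rho'$ on the new input, which uses each of them exactly once. Every cell is visited in the same states as the cell it copies, so $\rho'$ is normalized. Colours agree where excursions are joined. So along $\rho'$ the inherited colour goes from $0$ to $d$, and it grows by one exactly at the marked letters. Every mark of $\rho$ occurs in $\rho'$; hence each occurs once, in the original order, and all other letters keep their colours. This proves 1 and 2. A part of $\rho$ as in 3 lies inside one of the excursions used.
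\end{proof}

To a cut $x$ of $\rho$ \emph{corresponds} the cut $x'$ of $\rho'$ given by $x'=x$ if $x<x_j$, and by $x'=x+x_j-x_i$ otherwise. Every cell left of $x$ has a copy left of $x'$, and likewise on the right. If $x\ge x_j$, both copies of the repeated cells are left of $x'$. If $x\le x_i$, both are right of $x'$.

\section{Inversions and periods}\label{sec:inv}

Consider a run with output $w$, a cut $x$, and a position $t$ of $w$. Let $R_x(t)$ be the number of positions before $t$ with origin right of $x$. Let $L_x(t)$ be the number of positions after $t$ with origin left of $x$.

\begin{definition}
An \emph{$(A,B)$-inversion} at $x$ is a non-empty interval $[t,t']$ of output positions with $R_x(t)\ge A$ and $L_x(t')\ge B$. A \emph{$B$-inversion} is a $(B,B)$-inversion. The periods of an inversion are those of the factor $w[t]\cdots w[t']$. We call $T$ \emph{uniformly periodic} if there are $B,P\ge1$ such that all $B$-inversions of all runs of $T$ have period $P$.
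\end{definition}

We shall use the following observation twice. Let $N=N_2$ and $B>CN$, and suppose that a $B$-inversion at $x$ does not have period $P$. It contains positions $t$ and $t+P$ with different letters, which we mark. More than $N$ cells right of $x$ emit a letter of colour $0$, and more than $N$ cells left of $x$ emit a letter of colour $2$. By Lemma~\ref{lem:short},
\begin{quote}
$(*)$\quad there is a short cycle $\gamma$ emitting a letter of colour $0$, and a short cycle $\gamma'$ emitting a letter of colour $2$, with $\gamma'$ attached strictly to the left of $\gamma$.
\end{quote}

\begin{proposition}\label{prop:nec}
If $T$ is one-way definable, then it is uniformly periodic.
\end{proposition}

\begin{proof}
Every finite-valued one-way transducer is equivalent to a finite union of functional one-way transducers \cite{Web93}. So $T$ is equivalent to such a union. Let $s$ bound the number of states of its members, and let $c'\ge1$ bound the lengths of the words emitted by their transitions. Take $B=CN+1$ and $P=(c'sN)!$, and suppose that some $B$-inversion does not have period $P$.

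Apply $(*)$, and insert $i$ copies of $\gamma'$ and $j$ copies of $\gamma$. The input becomes $u=u_1\,g'^{\,i}\,u_2\,g^{\,j}\,u_3$, where $g,g'$ are the words of length at most $N$ read by $\gamma,\gamma'$. We choose first $j$ and then $i$, both multiples of $P$, so that
\[
j>c'\big(|u_1|+sN\big),\qquad i>c'\big(s^2N+|u_2|+jN+|u_3|\big).
\]
Let $w$ be the output of the new run. Its marks carry different letters, and their distance is a multiple of $P$. At least $j$ letters precede the first mark, and at least $i$ letters follow the second.

Some member $S$ of the union maps $u$ to $w$. Consider the states of a successful run of $S$ at the boundaries of the copies of $g'$. Within the first $s$ copies there is a loop, spanning $e\le s$ copies. From the start of this loop to the last boundary, repeatedly cut out a segment between two boundaries that have the same state and the same index modulo $e$. We can do so until fewer than $se\le s^2$ copies remain. The number of copies removed is a multiple of $e$, and we restore it by iterating the loop. This gives a successful run of $S$ on the same input $u$. As $S$ is functional, we get $w=y_0\,y^r\,y_1$ with
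\[
|y_0|<j,\qquad |y_1|<i,\qquad |y|\le c'sN .
\]
Both marks lie in $y^r$, and $|y|$ divides $P$. So the marks carry the same letter, a contradiction.
\end{proof}

\paragraph{A small witness.}
The numbers $B$ and $P$ above depend on the unknown one-way transducer. The following notion depends only on $T$.

\begin{definition}
A \emph{conflict} consists of a $2$-marked run whose marks $t<t'$ carry different letters, and of cycles $\gamma,\gamma'$ as in $(*)$, such that the number $b$ of letters of colour $0$ emitted by $\gamma$ divides $t'-t$.
\end{definition}

\begin{proposition}\label{prop:conflict}
$T$ is uniformly periodic if and only if it has no conflict.
\end{proposition}

\begin{proof}
If $T$ is not uniformly periodic, apply $(*)$ with $B=CN+1$ and $P=(CN)!$. Since $1\le b\le CN$, the number $b$ divides $P$, and we have a conflict.

Conversely, take a conflict and any $B,P\ge1$. Insert $m$ copies of both cycles, where $m$ is a large multiple of $b$. The distance between the marks, again called $t$ and $t'$, remains a multiple of $b$. Let $x$ be a cut between the two groups of copies, and let $s$ be the least position with $R_x(s)\ge B$. For $m\ge B$ we have $s\le t$, and $[s,t']$ is a $B$-inversion.

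Apply Lemma~\ref{lem:trace} to $\gamma$ and colour $0$. The occurrences of the words $z_j^{\lfloor m/4n\rfloor}$ lie before $t$, and their letters have origin right of $x$. So all but at most $B$ letters of each occurrence lie in $[s,t']$. Suppose that this inversion has period $P$, and let $q\le P$ be its least period. If $m$ is large enough, Lemma~\ref{lem:fw}(c) shows that $q$ divides every $|z_j|$. Then $q$ divides $b$, hence $t'-t$. This is impossible, since the marks carry different letters.
\end{proof}

\paragraph{Bounding the constants.}
The rest of this section is needed only for the size of the one-way transducer.

\begin{proposition}\label{prop:bound}
If $T$ is uniformly periodic, then every $4K^2$-inversion has a period at most $K$.
\end{proposition}

We first bound the period of very long inversions, and then lower the thresholds one side at a time.

\begin{lemma}\label{lem:period}
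Suppose that all $B$-inversions have period $P\ge2$. There is $\Lambda$ such that all $B$-inversions of length at least $\Lambda$ have a period at most $K$.
\end{lemma}

\begin{proof}
Let $z$ be the factor of a $B$-inversion of length at least $4nP$, and let $q$ be its least period. By Lemma~\ref{lem:fw}(c), $q$ divides $P$. Write $z=z'z''z'''$ with $|z'|=|z'''|=2nP$. Call a cell \emph{forbidden} if it holds an endmarker or emits a letter of $z'$ or $z'''$. At most $4nP+2$ cells are forbidden, whereas at least $|z''|/C$ cells emit a letter of $z''$. So if $|z|$ exceeds a bound that depends only on $T$ and $P$, there is an interval $I=(x_0,x_D]$ without forbidden cells in which exactly $D$ cells $x_1<\dots<x_D$ emit a letter of $z''$.

Outside $I$ the run falls into at most $2n$ parts. Hence $z'$ has a factor $W$ of length $P$ that is emitted without visiting $I$, and $z'''$ has such a factor $W'$. Mark the first and last letters of $W$ and of $W'$, and write the output as $\alpha\,WZW'\,\beta$. Lemma~\ref{lem:double} gives a run with output $\alpha'\,WZ'W'\,\beta'$, where
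\[
|Z'|=|Z|+\delta,\qquad 1\le\delta\le CD=K .
\]
The factor $WZ'W'$ is a $B$-inversion at the corresponding cut, so it has period $P$. Since it contains $W$, it has period $q$ by Lemma~\ref{lem:fw}(a).

Thus $WZW'$ and $WZ'W'$ are both prefixes of $yyy\cdots$, where $y$ is the prefix of $W$ of length $q$. The word $y$ is not a proper power, because $q$ is the least period of $z$. So its $q$ cyclic shifts are distinct. The word $W'$ has length at least $q$ and occurs in $yyy\cdots$ at two positions at distance $\delta$. Hence $q$ divides $\delta$, and $q\le K$.
\end{proof}

\begin{lemma}\label{lem:threshold}
Suppose that all $(A,B)$-inversions have a period at most $K$. Then so do all $(A+2nK,\,K^2+1)$-inversions and all $(K^2+1,\,B+2nK)$-inversions.
\end{lemma}

\begin{proof}
We prove the first claim. The second is symmetric, exchanging left with right and before with after. Suppose that $[t,t']$ is an $(A+2nK,K^2+1)$-inversion at $x$ with no period at most $K$.

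Among the positions before $t$ with origin right of $x$, skip the first $A$. At least $2K$ of the others belong to the same right excursion. So there is a factor $W$ of length $2K$, lying before $t$, that is emitted within one right excursion and is preceded by at least $A$ letters with origin right of $x$. Let $z$ be the factor from the beginning of $W$ up to $t'$. It has no period at most $K$.

We claim that $z$ has a prefix $WZe$, where $e$ is a letter, such that for some $p\le K$:
\begin{equation}\label{eq:robust}
\text{no word $WZ'e$ with $|Z'|\equiv|Z|\pmod p$ has a period at most $K$.}
\end{equation}
Let $q$ be the least period of $W$. If $q>K$, take $p=1$ and $Z$ empty. Otherwise take $p=q$, and let $e$ be the first letter of $z$ that departs from the $q$-periodic continuation of $W$. If $WZ'e$ had a period $p'\le K$, then $q$ would divide $p'$ by Lemma~\ref{lem:fw}(c) applied to $W$. By Lemma~\ref{lem:fw}(a), $WZ'e$ would have period $q$, contrary to the choice of $e$. This proves the claim.

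Mark $e$ and the first and last letters of $W$, and write the output as $\alpha\,WZe\,\beta$. More than $K^2$ letters of $\beta$ have origin left of $x$, so more than $KD$ cells left of $x$ emit a letter of $\beta$. Among them there are $x_0<\dots<x_D$ such that the number of letters of $Z$ with origin at most $x_i$ is the same modulo $p$ for all $i$.

Apply Lemma~\ref{lem:double} to these cuts, and replace $x$ by the corresponding cut. The factor $W$ is unchanged and is still emitted within one right excursion. The letter $e$, the length of $Z$ modulo $p$, and the number of letters of $\alpha$ with origin right of the cut are also unchanged. The number of letters of $\beta$ with origin left of the cut has strictly increased. We can therefore repeat this step until that number is at least $B$. The result is an $(A,B)$-inversion that has no period at most $K$ by \eqref{eq:robust}, a contradiction.
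\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Let all $B$-inversions have period $P$. Replacing $P$ by $2P$, we may assume $P\ge2$. Take $\Lambda$ from Lemma~\ref{lem:period}. If $[t,t']$ is a $(B+\Lambda,B)$-inversion, then $[t-\Lambda,t']$ is a $B$-inversion of length greater than $\Lambda$. So all $(B+\Lambda,B)$-inversions have a period at most $K$. The first claim of Lemma~\ref{lem:threshold}, followed by the second, gives the same for all $(K^2+1,\,K^2+1+2nK)$-inversions. Finally, $K^2+1+2nK\le4K^2$.
\end{proof}

\section{One-way definability}\label{sec:oneway}

\begin{theorem}\label{thm:char}
For a finite-valued two-way transducer $T$, the following are equivalent:
\begin{enumerate}
\item[\textbf{P1})] $T$ is one-way definable.
\item[\textbf{P2})] $T$ is uniformly periodic.
\item[\textbf{P3})] $T$ has no conflict.
\item[\textbf{P4})] Every $4K^2$-inversion of every run of $T$ has a period at most $K$.
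\end{enumerate}
\end{theorem}

We have shown that \textbf{P1} implies \textbf{P2}, that \textbf{P2} and \textbf{P3} are equivalent, and that \textbf{P2} implies \textbf{P4}.

\paragraph{From periodicity to one-way definability.}
The next proposition, applied with $B=4K^2$ and $P=K$, shows that \textbf{P4} implies \textbf{P1}. Since $K=144^n\,nc$, it also proves the second item of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:construct}
Given $T$ and $B,P\ge1$, one can construct in time $2^{(B+P+|T|)^{O(1)}}$ a one-way transducer $T'\subseteq T$ that realizes the input--output pair of every run of $T$ whose $B$-inversions all have a period at most $P$.
\end{proposition}

\begin{proof}
At each cell $x$, the transducer $T'$ guesses a slice, a number $p_x\in[1,P]$, and a word $y_x$ whose length is the number of letters emitted by the slice. It emits $y_x$, and it checks that the slices form a run of $T$. Let $w$ be the output of this run, and let $w'=y_1\cdots y_\omega$. Then $|w|=|w'|$, and it remains to check that $w=w'$.

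Let $\lambda(x)=|y_1\cdots y_x|$, which is the number of positions of $w$ with origin left of $x$. For a position $t$ of $w$, let $r_x(t)$ be the number of positions up to and including $t$ with origin right of $x$. Thus $r_x(t)$ is $R_x(t)$ or $R_x(t)+1$, and
\begin{equation}\label{eq:count}
L_x(t)-r_x(t)=\lambda(x)-t .
\end{equation}
Let $t'$ be a position of $w'$ that lies in $y_x$. Put $e=\lambda(x)-t'\in[0,C)$, $l=L_x(t)$ and $r=r_x(t)$. By \eqref{eq:count}, $l-r-e=t'-t$. We say that $t$ \emph{matches} $t'$ if
\begin{enumerate}
\item[(i)] $\min(l,r)\le B+C$ and $l-r=e$, or
\item[(ii)] $\min(l,r)>B+C$ and $l-r\equiv e\pmod{p_x}$.
\end{enumerate}
An \emph{error} is a matching pair with $w[t]\ne w'[t']$. The transducer $T'$ accepts if there is no error.

\emph{Soundness.} Every position matches itself. So if there is no error, then $w=w'$. Hence $T'\subseteq T$.

\emph{Completeness.} Take a run whose $B$-inversions all have a period at most $P$, and guess the words $y_x$ so that $w'=w$. The set $I_x$ of positions $s$ with $R_x(s)\ge B$ and $L_x(s)\ge B$ is either empty or a $B$-inversion. In the latter case, let $p_x\le P$ be one of its periods.

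Suppose that $t$ matches $t'$. In case (i) we have $t=t'$. In case (ii) we have $t\equiv t'\pmod{p_x}$ and $t\in I_x$. Moreover, $L_x(t')\ge l$ if $t'\le t$, and $r_x(t')\ge r$ if $t'\ge t$. So one of $L_x(t')$ and $r_x(t')$ exceeds $B+C$. By \eqref{eq:count} they differ by $e<C$, so both exceed $B$, and $t'\in I_x$. In both cases $w[t]=w[t']$, and there is no error.

\emph{Size.} A non-deterministic automaton $E$ can detect an error while reading the sequence of guesses. It chooses $t$ by marking the run. The crossing sequences are visible in the slices, so $E$ only has to store how many crossings of the current cut have colour $0$. This tells it which emitted letters come before $t$ and which come after. It also chooses $t'$, and it guesses $p_x$ at the start and checks it at $x$. Besides this, it stores the letters $w[t]$ and $w'[t']$, the number $e$, whether $x$ has been passed, the running values of $l$ and $r$ truncated at $B+2C$, and the running value of $l-r$ modulo $p_x$. These data suffice to test (i) and (ii).

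So $E$ has $(B+P+|T|)^{O(1)}$ states. We obtain $T'$ as the product of $G_0$ with the complement of $E$, given by the subset construction. The number of vertices of $G_0$ and the number of possible guesses at a cell are at most $P\cdot2^{|T|^{O(1)}}$.
\end{proof}

\paragraph{Deciding one-way definability.}
By Theorem~\ref{thm:char}, it suffices to search for a conflict. The algorithm guesses $b\in[1,CN_2]$ in binary, and then a source-to-sink path of $G_2$, one edge at a time. It stores the current vertex, the marked letters seen so far, and the number of letters of colour $1$ modulo $b$. At some vertex it pauses to guess and verify $\gamma'$, again one edge at a time, with a binary counter for the length. At a later vertex it does the same for $\gamma$, and checks that $\gamma$ emits exactly $b$ letters of colour $0$. At the sink it checks that the marked letters differ, and that $b$ divides the length of zone $1$ plus one. This takes non-deterministic polynomial space, so the problem is in \PSPACE\ by Savitch's theorem.

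\paragraph{Lower bounds.}
Hardness is known \cite{FGRS13,BGMP18}, and we recall a reduction. Emptiness of the intersection of deterministic automata is \PSPACE-hard \cite{Koz77}. Given such automata, a deterministic two-way transducer of polynomial size reads $u\#v$ with $v\in\{\la,\lb\}^*$, checks that all the automata accept $u$, and emits $\tilde v$. If the intersection is empty, it realizes the empty relation. Otherwise, for all $B$ and $P$, the word $v=\la^{B+P}\lb\la^B$ yields a $B$-inversion $\lb\la^P$ without period $P$. This completes the first item of Theorem~\ref{thm:main}.

For the third item we use the counter language of \cite{BGMP15}, recognized with linearly many states. The inputs are the words
\[
s_0\,\beta_0\;s_1\,\beta_1\;\cdots\;s_{2^m-1}\,\beta_{2^m-1},
\]
where $s_i\in\{\la,\lb\}$ and $\beta_i$ is the $m$-bit encoding of $i$, least significant bit first. The output is the mirror image of $s=s_0\cdots s_{2^m-1}$. The domain is finite, so this function is one-way definable.

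A deterministic two-way transducer with $O(m)$ states first checks the lengths of the blocks, and that the first and last counters are $0^m$ and $1^m$. It then checks that each counter but the last is incremented, without overflow, to give the next one. For each bit it walks $m+1$ cells to the right, compares, and walks $m$ cells back, remembering only the expected bit and the carry. It recognizes the last block by running into $\dashv$. Finally it emits the output while moving left, and returns to the right end.

Now take an equivalent one-way transducer, and fix a successful run for each of the $2^{2^{m-1}}$ inputs with $s=vv$. Suppose that the runs for $v$ and $v'$ are in the same state in the middle of the input. Let their outputs be $\alpha\beta$ and $\alpha'\beta'$, split at that point. Exchanging halves gives
\[
\alpha\beta=\tilde v\,\tilde v,\qquad \alpha\beta'=\tilde v'\,\tilde v,\qquad \alpha'\beta=\tilde v\,\tilde v'.
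\]
If $|\alpha|\ge|v|$, then $\alpha$ begins with both $\tilde v$ and $\tilde v'$. Otherwise $\beta$ ends with both. So $v=v'$, and there are at least $2^{2^{m-1}}$ states. This completes the proof of Theorem~\ref{thm:main}.

\section{Definability by sweeping transducers}\label{sec:sweep}

In this section $T$ is functional. A transducer is \emph{sweeping} if its successful runs change direction only at the endmarkers. It is \emph{$k$-pass} if, in addition, they make at most $k$ passes over the input. Odd passes go right and even passes go left. For even $k$ we do not count a final return to the right end that emits nothing.

\begin{theorem}\label{thm:sweep}
For functional two-way transducers, the following problems are \PSPACE-complete: definability by a $k$-pass transducer, where $k\ge1$ is fixed or is given in binary, and definability by a sweeping transducer.
\end{theorem}

As in \cite{BGMP16,BGMP17}, we alternate inversions and their mirror images. A \emph{$B$-inversion in} an interval $J$ of output positions is a subinterval of $J$ defined as before, but counting only positions of $J$. A \emph{$B$-co-inversion in $J$} is defined likewise, with the two sides of the cut exchanged.

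\begin{definition}
A \emph{$(B,P)$-obstruction of order $k$} in a run consists of disjoint intervals $J_1<\dots<J_k$ of output positions such that there is a $B$-inversion in $J_i$ (for odd $i$), or a $B$-co-inversion in $J_i$ (for even $i$), without period $P$.

A \emph{$k$-conflict} consists of a run with $3k$ marks $t_1<t'_1<s_1<\dots<t_k<t'_k<s_k$ and of attached short cycles $\gamma_i,\gamma'_i$ such that, for all $i$:
\begin{itemize}
\item $t_i$ and $t'_i$ carry different letters;
\item $\gamma_i$ emits $b_i>0$ letters of the zone just before $t_i$, and $b_i$ divides $t'_i-t_i$;
\item $\gamma'_i$ emits a letter of the zone just after $t'_i$;
\item $\gamma'_i$ is attached strictly to the left of $\gamma_i$ if $i$ is odd, and strictly to the right if $i$ is even.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:kpass}
The following are equivalent:
\begin{enumerate}
\item $T$ is definable by a $k$-pass transducer.
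\item For some $B,P\ge1$, no run of $T$ has a $(B,P)$-obstruction of order $k$.
\item $T$ has no $k$-conflict.
\end{enumerate}
\end{proposition}

\begin{proof}
$(2\Leftrightarrow3)$. If 2 fails, take an obstruction for $B=CN_{3k}+2$ and $P=(CN_{3k})!$. Mark positions $t_i$ and $t'_i=t_i+P$ with different letters in the $i$-th inversion or co-inversion, and mark $s_i=\max J_i$. Lemma~\ref{lem:short} provides the cycles, and each $b_i$ divides $P$.

Conversely, given a $k$-conflict and $B,P$, insert $m$ copies of each of its cycles, where $m$ is a large common multiple of the $b_i$. Each distance $t'_i-t_i$ remains a multiple of $b_i$. Put $J_i=(s_{i-1},s_i]$ with $s_0=0$. The second half of the proof of Proposition~\ref{prop:conflict} applies inside each $J_i$, with the sides exchanged for even $i$, and shows that these intervals form a $(B,P)$-obstruction.

\smallskip
$(2\Rightarrow1)$. In the output of a run, let $J_1$ be the shortest prefix in which some $B$-inversion lacks period $P$. Let $J_2$ be the shortest interval following it in which some $B$-co-inversion lacks period $P$, and so on. When no such interval exists, take all the remaining positions. By 2, this splits the output into $k$ intervals, possibly empty. By minimality, all $(B+1)$-inversions in the odd intervals and all $(B+1)$-co-inversions in the even intervals have period $P$.

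Annotate the input with a run, with a splitting of its output into $k$ intervals, and, for each $i$, with words $y_{i,x}$ and numbers $p_{i,x}$ as in Proposition~\ref{prop:construct}. Apply the error test of that proposition, with $B+1$ in place of $B$, to the letters of $J_i$ alone, using its mirror version for even $i$. The annotated inputs without errors form a regular language, and every input in the domain of $T$ has such an annotation. For each of them the words $y_{i,x}$, concatenated in the direction of pass $i$, spell the output on $J_i$.

Keep only the lexicographically least error-free annotation of each input. The resulting language is still regular. In its $i$-th pass, the new transducer guesses an annotation, checks that it is in this language, and emits the words $y_{i,x}$. All passes of a successful run use the same annotation, so the output is that of $T$.

\smallskip
$(1\Rightarrow2)$. Let $S$ be a $k$-pass transducer equivalent to $T$. Let $N'$ bound the number of its crossing sequences, and let $c'\ge1$ bound the lengths of the words emitted by its transitions. Put $N=N_{2k}$ and $P=(c'NN')!$, and take $B>C(kP+1)(N+1)$. Suppose that some run has a $(B,P)$-obstruction of order $k$. In its $i$-th inversion or co-inversion, mark positions $t_i$ and $t_i+P$ with different letters.

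At most $kP$ cells emit letters of odd colours. By the choice of $B$, we can apply Lemma~\ref{lem:short} to intervals that avoid these cells. We obtain short cycles $\gamma_i$ and $\gamma'_i$ that emit letters of colours $2i-2$ and $2i$, respectively, and no letter of an odd colour. Moreover, a pass with the direction of pass $i$ meets $\gamma'_i$ before $\gamma_i$. We treat these as $2k$ distinct cycles, and order arbitrarily those attached at the same cut.

Insert $N'$ copies of each cycle, and take a successful run of $S$ on the resulting input. Within the copies of each cycle $\gamma$, two boundaries have the same crossing sequence of $S$. This gives a loop of $S$ spanning at most $N'$ copies. Repeat each such loop $\mu_\gamma$ more times, for $\mu\in\mathbb N^{2k}$. The output of $S$ becomes
\[
w(\mu)=y_0\,z_1^{\mu_{g(1)}}\,y_1\cdots z_r^{\mu_{g(r)}}\,y_r ,
\]
with one power for each pass and each loop on which this pass emits something. Here $g(j)$ is the cycle of the $j$-th power, and $|z_j|$ divides $P$.

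By functionality, $w(\mu)$ is also the output of the correspondingly pumped marked run of $T$. Its marks are at positions $t_i(\mu)$ and $t_i(\mu)+P$, where $t_i$ is now an affine function. They carry different letters, so they do not lie in the same power. Thus for every $\mu$, the position $t_i(\mu)$ is within a fixed distance of the start of some $y_j$. Each choice of $j$ and of the offset is an affine equation in $\mu$, and finitely many proper affine subspaces cannot cover $\mathbb N^{2k}$. So one of these equations holds identically:
\[
t_i(\mu)=\text{constant}+\sum_{j\le j_i}|z_j|\,\mu_{g(j)}\qquad\text{for some } j_i .
\]
This also holds for $t_0=0$ and $t_{k+1}=|w(\mu)|$, with $j_0=0$ and $j_{k+1}=r$. In $t_i-t_{i-1}$ the coefficient of $\mu_{\gamma_i}$ is positive, and in $t_{i+1}-t_i$ the coefficient of $\mu_{\gamma'_i}$ is positive. Hence $j_0<\dots<j_{k+1}$. Let $Z_i$ be the group of powers with index in $(j_i,j_{i+1}]$. Then $Z_{i-1}$ contains a power for $\gamma_i$, and $Z_i$ contains a power for $\gamma'_i$.

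Write $(p,\gamma)$ for the moment at which pass $p\ge1$ traverses the loop of $\gamma$, and order these moments in time. We claim that for each $i\in[1,k]$, some power in $Z_0\cup\dots\cup Z_{i-1}$ is emitted later than $(i,\gamma'_i)$. For $i=1$, take the power for $\gamma_1$ in $Z_0$. Assume the claim for some $i<k$. Then all powers in $Z_i$ are emitted later than $(i,\gamma'_i)$. There are two cases.
\begin{itemize}
\item Pass $i+1$ meets $\gamma'_{i+1}$ before $\gamma'_i$. The power for $\gamma'_i$ in $Z_i$ is emitted at $(i+1,\gamma'_i)$ or later, hence later than $(i+1,\gamma'_{i+1})$.
\item Pass $i+1$ meets $\gamma'_i,\gamma'_{i+1},\gamma_{i+1}$ in this order. Then pass $i$ meets $\gamma_{i+1}$ before $\gamma'_i$. So the power for $\gamma_{i+1}$ in $Z_i$ is emitted at $(i+1,\gamma_{i+1})$ or later, hence later than $(i+1,\gamma'_{i+1})$.
\end{itemize}
This proves the claim. For $i=k$, it shows that the power for $\gamma'_k$ in $Z_k$ is emitted after pass $k$, a contradiction.
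\end{proof}

The next proposition follows the argument of \cite{BGMP17}, with a single exponential number of passes in place of a double exponential one.

\begin{proposition}\label{prop:passes}
$T$ is definable by a sweeping transducer if and only if it is definable by a $k_0$-pass transducer, where $k_0=2C(N_0+1)$.
\end{proposition}

\begin{proof}
By normalization, a functional sweeping transducer is equivalent to a $k$-pass one for some $k$. So it suffices to assume that $k_0$ passes are not enough, and to find $(B,P)$-obstructions of order $k$ for arbitrary $B$, $P$ and $k$.

By Proposition~\ref{prop:kpass}, some run has a $(B,P)$-obstruction of order $k_0$. Let $\pi_j$ be the part of this run from the transition emitting the first letter of $J_{2j-1}$ to the transition emitting the last letter of $J_{2j}$. Let $X_j$ be the interval of cells that $\pi_j$ visits. A transition belongs to at most $c$ of the parts $\pi_j$, so a cell belongs to at most $C$ of the intervals $X_j$. These $k_0/2$ intervals can therefore be partitioned into $C$ families of pairwise disjoint intervals, and one family has at least $N_0+1$ members.

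Two of the cuts immediately to the left of these members carry the same vertex of $G_0$. The cycle between them contains some $X_j$ entirely. Repeating it $k$ times gives a run with $k$ disjoint copies of $\pi_j$, and hence with a $(B,P)$-obstruction of order $2k\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
The number $k_0$ has polynomially many bits. So for both upper bounds it suffices to search for a $k$-conflict in space polynomial in $|T|+\log k$. We guess a path of $G_{3k}$, one edge at a time.

Call $i$ \emph{active} at a cut if some crossing there has colour $3i-3$, $3i-2$ or $3i-1$. These colours belong to one contiguous part of the run, so the cuts at which $i$ is active form an interval. The cycles $\gamma_i$ and $\gamma'_i$ can only be attached at such cuts, since colours do not change inside a cycle. We reject if one of the colours of $i$ occurs in an edge while $i$ is active at neither end. Otherwise, every edge involving these colours is adjacent to a cut at which $i$ is active.

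For each active $i$ we keep the same data as in Section~\ref{sec:oneway}: the guessed number $b_i\le CN_{3k}$, the marked letters, the running length modulo $b_i$ of the zone between $t_i$ and $t'_i$, and which of the two cycles have been found, in the required order. When $i$ ceases to be active, we check its conditions and discard its data. Fewer than $2n$ indices are active at any cut, so polynomial space suffices.

For hardness, modify the reduction of Section~\ref{sec:oneway}. On input $u\#v_1\#\cdots\#v_m$, the transducer checks that all the automata accept $u$, and emits $\tilde v_1v_1\cdots\tilde v_mv_m$. If the intersection is empty, one pass suffices. Otherwise, taking $v_i=\la^{B+P}\lb\la^B$ for all $i$ gives $(B,P)$-obstructions of every order, so no sweeping transducer is equivalent to it.
\end{proof}

By Proposition~\ref{prop:passes}, the least sufficient number of passes, when it exists, can also be computed in polynomial space.

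\section{Conclusions}

One-way definability of finite-valued two-way transducers is \PSPACE-complete, and the worst-case size of an equivalent one-way transducer is $2^{2^{\Theta(|T|)}}$. The algorithm rests on a witness made of two output positions and two short cycles. The construction rests on a pumping lemma that ignores the order inside crossing sequences. The same witnesses settle the complexity of sweeping definability for functional transducers, with any number of passes.

We have not tried to optimize the constant in the top exponent of the size bound. We also leave open whether Theorem~\ref{thm:sweep} extends to finite-valued transducers.

\end{document}
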